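# A short proof of anomalous energy flux in critical $L^p$-based spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burczak and Sattig constructed divergence-free fields on $\mathbb T^3$ that lie in the critical spaces $B^{3/p-2/3}_{p,\infty}$ and whose Littlewood–Paley energy flux is eventually within $\delta$ of a prescribed constant. We give a short, self-contained proof of a stronger statement: the flux converges to the prescribed constant, one field works for every cutoff, and $p=1$ is included. The field is a single sine series with homogeneous coefficients, supported in three narrow cones and in one residue class modulo $3$. Its flux is exactly a Riemann sum, so there are no error terms to estimate.

## 1. Introduction

### Notation

Let $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, with normalised Lebesgue measure. A *cutoff* is a smooth, compactly supported function $\varphi:[0,\infty)\to\mathbb R$ that equals $1$ near $0$. For $\lambda>0$, let $S_\lambda$ be the Fourier multiplier with symbol $\varphi(|k|/\lambda)$. The *energy flux* of a divergence-free field $u\in L^2(\mathbb T^3;\mathbb R^3)$ through the wavenumber $\lambda$ is
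$$
\Pi_\lambda(u)=\int_{\mathbb T^3}S_\lambda(u\otimes u):\nabla S_\lambda u\,dx .
$$
The quantity called $\Pi_q$ in [1] is our $\Pi_{2^q}$. With $\Delta_q=S_{2^q}-S_{2^{q-1}}$, the Besov norms are
$$
\|u\|_{B^s_{p,\infty}}=\|S_1u\|_{L^p}+\sup_{q\ge1}2^{qs}\|\Delta_qu\|_{L^p},
\qquad
\|u\|_{\dot B^s_{p,\infty}}=\sup_{q\in\mathbb Z}2^{qs}\|\Delta_qu\|_{L^p}.
$$

### Known results

Energy conservation for weak solutions of the Euler equations is usually proved by showing that the flux tends to zero. Cheskidov, Constantin, Friedlander and Shvydkoy [2] showed, on $\mathbb R^3$, that it does so whenever $2^{q/3}\|\Delta_qu\|_{L^3}\to0$. Fields of critical regularity with non-vanishing flux show the limits of this argument. These fields are not required to solve the Euler equations.

Eyink [5] gave such a field in $C^{1/3}$, and his example was adapted to $B^{1/3}_{3,\infty}(\mathbb R^3)$ in [2]. The critical spaces with $p<3$ are smaller and require spatially concentrated fields. Cheskidov, Lopes Filho, Nussenzveig Lopes and Shvydkoy [3] constructed a concentrated two-dimensional field whose flux stays away from zero along a sparse sequence of shells. Cheskidov and Luo [4] constructed almost fully intermittent versions of Eyink's example. The best previous result known to me, with critical regularity and control of every large shell, is the following.

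**Theorem (Burczak–Sattig [1]).** *For every $c\in\mathbb R$ and $\delta>0$ there is a divergence-free $U\in B^{5/6}_{2,\infty}(\mathbb T^3)$ such that*
$$
c-\delta<\liminf_{q\to\infty}\Pi_{2^q}(U)\le\limsup_{q\to\infty}\Pi_{2^q}(U)<c+\delta .
$$
*Moreover, $U\in B^{3/p-2/3}_{p,\infty}$ for $1<p<9/2$, and $U\in\dot B^{3/p-2/3}_{p,\infty}$ for $1<p\le\infty$.*

The cutoff in [1] equals $1$ on $[0,\frac{\sqrt5}2+2\epsilon]$ and vanishes on $[2-4\epsilon,\infty)$, where $\epsilon$ is a small parameter of the construction. Its transition region thus falls in the gaps of the spectrum of $U$.

### What is new

**Theorem 1.** *For every $c\in\mathbb R$ there is a mean-zero, divergence-free field $U\in L^2(\mathbb T^3;\mathbb R^3)$ such that:*

**(a)** *$\displaystyle\lim_{\lambda\to\infty}\Pi_\lambda(U)=c$ for every cutoff $\varphi$;*

**(b)** *$U\in B^{3/p-2/3}_{p,\infty}\cap\dot B^{3/p-2/3}_{p,\infty}$ for every $1\le p\le\infty$. In particular, $U\in B^{5/6}_{2,\infty}$.*

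Taking $\lambda=2^q$ gives the theorem of Burczak and Sattig, with the same field for all $\delta$. Theorem 1 also supplies the proper limit that is suggested, but not proved, in [1, §1.3(ii)]. The limit holds along all real $\lambda$, and the field does not depend on the cutoff.

The main point is the simplicity of the proof. In [1], the field is assembled from dyadic pieces placed near three rotated planes. Two geometric case analyses exclude unwanted interactions. The flux is then split into a local part, computed up to $O(\epsilon)$, and a non-local part, which is estimated.

We replace these steps with three choices.

1. **The frequencies lie in $\pm\Lambda$, where $\Lambda$ is a residue class modulo $3$.** Interactions that mix the two halves of the spectrum are then impossible. These are the source of the non-local flux in [1].
2. **Each half of the spectrum lies in three narrow cones.** Every interacting triangle of frequencies then has nearly the same shape.
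3. **The coefficients are homogeneous.** The flux is then a Riemann sum for a fixed integral, which is positive because $2^8>5^3$.

The idea of thickening one triangle of frequencies, and the triangle with sides $1,2,\sqrt5$, come from [3] and [1], following [5]. Formula (1) below is the classical triad formula of two-dimensional hydrodynamics. Logarithmic weights for the flux of a scale-invariant spectrum appear in Kraichnan's statistical theory [6]. The proof uses no result from these papers.

## 2. Proof of Theorem 1

### Step 1. Triads

For $k=(k_1,k_2,k_3)\in\mathbb R^3$, put $k^\perp=(-k_2,k_1,0)$. A *triad* is a triple $\tau=(k,l,m)$ of vectors in $\mathbb R^3$ with $k+l+m=0$. We identify $\tau$ with $(k,l)\in\mathbb R^6$, so that $|\tau|^2=|k|^2+|l|^2$.

For a function $f$ of one variable, let $D_f(\tau)$ be the sum of
$$
(k^\perp\cdot l)\,(l^\perp\cdot m^\perp)\,f(|m|)
$$
over the six permutations of $(k,l,m)$. In a triad we have
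$$
k^\perp\cdot l=l^\perp\cdot m=m^\perp\cdot k=-\,l^\perp\cdot k,
\qquad
(l^\perp-k^\perp)\cdot m^\perp=|k^\perp|^2-|l^\perp|^2 .
$$
Pairing the permutations that have the same last entry therefore gives
$$
D_f(\tau)=(k^\perp\cdot l)\Big[(|l^\perp|^2-|m^\perp|^2)f(|k|)+(|m^\perp|^2-|k^\perp|^2)f(|l|)+(|k^\perp|^2-|l^\perp|^2)f(|m|)\Big].\tag{1}
$$
Thus $D_f$ is linear in $f$, and
$$
D_f(\tau)=0\quad\text{whenever}\quad f(|k|)=f(|l|)=f(|m|).\tag{2}
$$

On triads whose three entries are nonzero, define $G=D_{-\log}$. This function is continuous and invariant under permutations. By (1) and (2), $G(r\tau)=r^4G(\tau)$ for $r>0$. At the triad
$$
P=(0,1,0),\qquad Q=(2,0,0),\qquad R=(-2,-1,0),
$$
formula (1) gives
$$
G(P,Q,R)=-2\big[-4\log2+3\log\sqrt5\,\big]=\log\frac{256}{125}>0.\tag{3}
$$

Let $\Gamma_0$ be the union of the three closed rays from the origin through $P$, $Q$ and $R$. For $\eta>0$, define the closed cone
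$$
\Gamma_\eta=\{\xi\in\mathbb R^3:\operatorname{dist}(\xi,\Gamma_0)\le\eta|\xi|\}.
$$

**Lemma 2.** *There are $\eta,\gamma>0$ such that every triad $\tau=(k,l,m)\ne0$ with entries in $\Gamma_\eta$ satisfies*
$$
\gamma|\tau|\le|k|,|l|,|m|\le2|\tau|\qquad\text{and}\qquad G(\tau)>0 .
$$

*Proof.* The upper bound holds for all triads. For the other claims we may assume $|\tau|=1$, by homogeneity. For $\eta\ge0$, let $K_\eta$ be the compact set of unit triads with entries in $\Gamma_\eta$. Let $O$ be the open set of triads with three nonzero entries and $G>0$.

Suppose $\tau\in K_0$. Collecting the entries that lie on the same ray turns $k+l+m=0$ into a relation $t_1P+t_2Q+t_3R=0$, with $t_j\ge0$ not all zero. The coordinates of $P,Q,R$ force $t_1=t_2=t_3>0$. Hence each ray carries exactly one entry, and $\tau$ is a positive multiple of a permutation of $(P,Q,R)$. By (3), $K_0\subset O$.

As $\eta\downarrow0$, the compact sets $K_\eta\setminus O$ decrease, and their intersection $K_0\setminus O$ is empty. So $K_\eta\subset O$ for some $\eta>0$. Take $\gamma$ to be the minimum on $K_\eta$ of the positive continuous function $\min(|k|,|l|,|m|)$. ∎

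### Step 2. The field

Fix $\eta$ as in Lemma 2. Choose a smooth function $\chi\ge0$ on the unit sphere that vanishes outside $\Gamma_\eta$ and is positive in the directions of $P$, $Q$ and $R$. Set
$$
h(\xi)=|\xi|^{-10/3}\chi(\xi/|\xi|),\quad h(0)=0,
\qquad
\Lambda=\{k\in\mathbb Z^3:\ k_1\equiv1 \pmod 3\},
$$
and define
$$
\boxed{\,V(x)=2\sum_{k\in\Lambda}h(k)\,k^\perp\sin(k\cdot x).\,}
$$
The sets $\Lambda$ and $-\Lambda$ are disjoint, so
$$
\widehat V(k)=-i\,h(k)k^\perp,\qquad \widehat V(-k)=\overline{\widehat V(k)}\qquad(k\in\Lambda),
$$
and all other Fourier coefficients vanish. Since $|\widehat V(k)|\lesssim|k|^{-7/3}$, the series converges in $L^2$. The field $V$ is real and has mean zero. It is divergence-free because $k\cdot k^\perp=0$.

### Step 3. The flux is a Riemann sum

Fix any cutoff $\varphi$ and put $\theta=\varphi^2$. By Parseval's identity,
$$
\Pi_\lambda(V)=\int_{\mathbb T^3}(V\otimes V):\nabla S_\lambda^2V\,dx
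=\sum_{k+l+m=0}i\,\big(\widehat V(k)\cdot m\big)\big(\widehat V(l)\cdot\widehat V(m)\big)\,\theta(|m|/\lambda),
$$
where the dot product is bilinear. The sum converges absolutely: only finitely many $m$ occur, and $\widehat V\in\ell^2$.

In a nonzero term, each of $k_1,l_1,m_1$ is $\pm1$ modulo $3$, and their sum is zero. So the three residues are equal. In other words, **either $k,l,m$ all lie in $\Lambda$, or they all lie in $-\Lambda$.**

Write $H(\tau)=h(k)h(l)h(m)$. Since $i(-i)^3=-1$ and $k^\perp\cdot m=-k^\perp\cdot l$, a term with $k,l,m\in\Lambda$ equals
$$
H(\tau)\,(k^\perp\cdot l)(l^\perp\cdot m^\perp)\,\theta(|m|/\lambda).
$$
The term indexed by $-\tau$ is its complex conjugate, and so has the same real value. Also, $k,l\in\Lambda$ implies $m=-k-l\in\Lambda$, so the triads with entries in $\Lambda$ form the set $\Lambda\times\Lambda\subset\mathbb R^6$.

Averaging over the six permutations, we obtain
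$$
\Pi_\lambda(V)=\frac26\sum_{\tau\in\Lambda\times\Lambda}H(\tau)\,D_{\theta(\cdot/\lambda)}(\tau)
=\frac1{3\lambda^6}\sum_{\tau\in\Lambda\times\Lambda}F(\tau/\lambda),
\qquad F:=H\,D_\theta .\tag{4}
$$
The second equality uses $H(\tau)=\lambda^{-10}H(\tau/\lambda)$ and $D_{\theta(\cdot/\lambda)}(\tau)=\lambda^4D_\theta(\tau/\lambda)$.

We claim that $F\in C_c^\infty(\mathbb R^6)$. Where $H(\tau)\neq0$, Lemma 2 places $|k|,|l|,|m|$ in $[\gamma|\tau|,2|\tau|]$. The three corresponding values of $\theta$ all equal $1$ if $|\tau|$ is small, and all equal $0$ if $|\tau|$ is large. In both cases $F(\tau)=0$, by (2). Hence $F$ is supported in a compact subset of the open set $\{k,l,m\ne0\}$. It is smooth on that open set, which proves the claim.

The set $\Lambda\times\Lambda$ is a translate of a rectangular lattice whose cells have volume $9$. So (4) is a Riemann sum, and
$$
\lim_{\lambda\to\infty}\Pi_\lambda(V)=\frac1{27}\int_{\mathbb R^6}F(\tau)\,d\tau .\tag{5}
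$$

### Step 4. The limit is positive and independent of the cutoff

In polar coordinates $\tau=r\omega$, we have $d\tau=r^5\,dr\,d\omega$ and $F(r\omega)=r^{-6}H(\omega)D_{\theta(r\,\cdot)}(\omega)$. Therefore
$$
\int_{\mathbb R^6}F\,d\tau=\int_{\{\omega\in\mathbb S^5:\,H(\omega)>0\}}H(\omega)\left(\int_0^\infty D_{\theta(r\,\cdot)}(\omega)\,\frac{dr}r\right)d\omega .\tag{6}
$$
For $s>0$ we have Frullani's identity
$$
\int_0^\infty\big(\theta(rs)-\theta(r)\big)\frac{dr}r
=\lim_{\varepsilon\downarrow0}\int_{\varepsilon s}^{\varepsilon}\theta(r)\,\frac{dr}r=-\log s .\tag{7}
$$
By (2), subtracting the constant $\theta(r)$ from the function $s\mapsto\theta(rs)$ does not change $D_{\theta(r\,\cdot)}$. After this subtraction, apply (7) to each of the three terms of (1). The inner integral in (6) becomes $D_{-\log}(\omega)=G(\omega)$. Thus
$$
\lim_{\lambda\to\infty}\Pi_\lambda(V)=\kappa:=\frac1{27}\int_{\{\omega\in\mathbb S^5:\,H(\omega)>0\}}H(\omega)\,G(\omega)\,d\omega .
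$$
The domain of integration is open in $\mathbb S^5$ and contains a multiple of $(P,Q,R)$. By Lemma 2, the integrand is positive throughout this domain. Hence $\kappa>0$. Neither $V$ nor $\kappa$ depends on $\varphi$.

The flux is cubic in the field. Taking the real cube root, we conclude that
$$
U=(c/\kappa)^{1/3}\,V
$$
satisfies (a).

### Step 5. Regularity

Let $\lambda=2^q$ with $q\ge1$, and put
$$
g(\xi)=\big(\varphi(|\xi|)-\varphi(2|\xi|)\big)\,h(\xi)\,\xi^\perp\in C_c^\infty(\mathbb R^3;\mathbb R^3).
$$
By homogeneity,
$$
\Delta_qV(x)=2\lambda^{-7/3}\operatorname{Im}\sum_{k\in\Lambda}g(k/\lambda)e^{ik\cdot x}.\tag{8}
$$
Consider first the same sum over all of $\mathbb Z^3$. Poisson summation gives
$$
W(x):=\sum_{k\in\mathbb Z^3}g(k/\lambda)e^{ik\cdot x}=\lambda^3\sum_{n\in\mathbb Z^3}\check g\big(\lambda(x+2\pi n)\big),
\qquad \check g(y)=\int_{\mathbb R^3}g(\xi)e^{i\xi\cdot y}\,d\xi .
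$$
The first sum has $O(\lambda^3)$ nonzero terms, each bounded by $\sup|g|$, so $\|W\|_{L^\infty}\lesssim\lambda^3$. The second gives $\|W\|_{L^1}\le\|\check g\|_{L^1(\mathbb R^3)}\lesssim1$. By Hölder's inequality, $\|W\|_{L^p}\lesssim\lambda^{3-3/p}$ for $1\le p\le\infty$.

The sum over $\Lambda$ in (8) equals
$$
\frac13\sum_{j=0}^2e^{-2\pi ij/3}\,W\big(x_1+\tfrac{2\pi j}3,\,x_2,\,x_3\big),
$$
so it satisfies the same bound. Consequently,
$$
\|\Delta_qV\|_{L^p}\lesssim 2^{q(2/3-3/p)}\qquad(q\ge1,\ 1\le p\le\infty).
$$
Finally, $S_1V$ and the blocks $\Delta_qV$ with $q\le0$ are trigonometric polynomials, and only finitely many of them are nonzero. This proves (b) and completes the proof of Theorem 1. ∎

## 3. Further consequences of the proof

**Rate of convergence.** Since $F\in C_c^\infty(\mathbb R^6)$, its Fourier transform decays faster than any power. Poisson summation in (4) therefore gives $\Pi_\lambda(U)=c+O(\lambda^{-N})$ for every $N$.

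**Sharp Fourier truncation.** Statement (a) holds for the same $U$ when $\varphi=\mathbf 1_{[0,1]}$. In that case $F$ is bounded, compactly supported, and continuous outside the null set on which one of $|k|,|l|,|m|$ equals $1$. It is therefore Riemann integrable, so (5) still holds. Step 4 is unchanged.

**Every dimension $d\ge2$.** Place $P,Q,R$ in the first coordinate plane of $\mathbb R^d$, put $k^\perp=(-k_2,k_1,0,\dots,0)$, and take $h$ homogeneous of degree $-(2d+4)/3$. The Fourier coefficients are then $O(|k|^{-(2d+1)/3})$, hence square summable. The triads form $\mathbb R^{2d}$, and the factor $\lambda^{-6}$ in (4) becomes $\lambda^{-2d}$. In Step 5 the bound becomes $\|\Delta_qV\|_{L^p}\lesssim\lambda^{-(2d+1)/3+d-d/p}$. The same proof thus gives (a) on $\mathbb T^d$, with
$$
U\in B^{\,d/p-(d-1)/3}_{p,\infty}(\mathbb T^d)\qquad\text{for all }1\le p\le\infty .
$$
For $d=2$, this field lies in $B^{1/3}_{3,\infty}\cap W^{1,p}$ for every $1\le p<3/2$. It therefore improves the nonzero $\limsup$ in [3, Theorem 3] to a prescribed limit.
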